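\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\md}{md}

\title[Sasaki--Einstein manifolds with subcritical fillings]{Sasaki--Einstein manifolds\\ with subcritical Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

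\begin{document}

\begin{abstract}
The round sphere is a Sasaki--Einstein manifold whose contact structure bounds a subcritical Stein domain. We prove that it is the only such manifold in dimension five, and that there are others in dimension nine and in every dimension $8k-5$ with $k\geq 2$. We also obtain non-flat asymptotically conical Calabi--Yau manifolds that are Stein and have vanishing symplectic homology.
\end{abstract}

\maketitle

\section{Introduction}

A compact Sasaki--Einstein manifold $L$ of dimension $2n-1$ is the link of a Ricci-flat K\"ahler cone of complex dimension $n$. It carries a contact structure, and the fillings of this structure contain information about the cone. For example, McLean \cite{McL} expressed the minimal discrepancy of the vertex in terms of Reeb orbits. Li--Zhou \cite{LZ} recovered it from the symplectic homology of a filling, and deduced that every asymptotically conical Ricci-flat K\"ahler metric on $\C^3$ is flat.

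The simplest fillings are the \emph{subcritical} Stein domains, those with a strictly plurisubharmonic Morse function whose critical points have index less than $n$. Their symplectic homology vanishes \cite{Cie}. The ball is one of them. On the other hand, the link of a singular isolated hypersurface point never has a subcritical filling \cite{BGZ}, and Brieskorn manifolds do not even have flexible fillings \cite{Zhou}. This excludes a main source of Sasaki--Einstein manifolds, and it leads to the following question.
\begin{quote}
\emph{Is the round sphere the only Sasaki--Einstein manifold with a subcritical Stein filling?}
\end{quote}
We have not found this question in print. We show that the answer is negative in general and positive in dimension five. Our methods do not decide dimension seven.

\medskip

All varieties in this paper are complex. Let $Y\subseteq\nP^N$ be one of the following manifolds of dimension $n$:
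\begin{itemize}
\item[(Q)] a smooth hyperplane section of $\Gr(2,5)$, with $n=5$;
\item[(G)] the Grassmannian $\Gr(2,2k+1)$, $k\geq 2$, with $n=4k-2$;
\item[(S)] the spinor tenfold, with $n=10$.
\end{itemize}
Let $X=Y\cap\{f=0\}$ be the smooth hyperplane section specified in Section \ref{sec:lin}. In case (Q) it is the quintic del Pezzo fourfold. We write $C$ for the affine cone over $X$ and $L$ for the link of its vertex.

\begin{theorem}\label{thm:main1}
In each of the cases {\rm (Q)}, {\rm (G)} and {\rm (S)}, the manifold $L$ admits a Sasaki--Einstein structure whose contact structure has a subcritical Stein filling. Moreover, $L$ is not a rational homology sphere.
\end{theorem}

The filling is a domain in $Y\setminus X$. It is subcritical because the projective dual of $Y$ is not a hypersurface, an observation due to Biran--Cieliebak \cite{BC} (see also \cite{BJ}). The difficulty is the metric. The automorphism group of $X$ is not reductive, so $X$ has no K\"ahler--Einstein metric; the quintic del Pezzo fourfold is even one of Fujita's K-unstable examples \cite{Fuj}. The Reeb field therefore has to differ from the rotation of the fibres of $L\to X$. By \cite{AJL}, \cite{Li}, the problem becomes that of finding a weighted soliton on $X$, and this can be tested on invariant valuations \cite{HL}.

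In cases (G) and (S) the cone is horospherical, and the existence of the cone metric is contained in the work of Nghiem \cite{Ngh}. In these cases Theorem \ref{thm:main1} comes from combining known results. In case (Q) the relevant reductive group has complexity one, and a new argument is needed. Liu--Wang \cite{LW} proved that the quintic del Pezzo fourfold admits a K\"ahler--Ricci soliton, which corresponds to an exponential weight. Cone metrics require a different weight. We prove that a soliton exists for \emph{every} weight with vanishing Futaki invariant (Proposition \ref{prop:key}). The proof uses the covariants of a binary cubic to reduce all invariant valuations to a single pencil.

\medskip

Together with the existence theorem of Conlon--Hein \cite{CH}, this gives complete Ricci-flat metrics on the fillings.

\begin{theorem}\label{thm:main2}
In each of the cases {\rm (Q)}, {\rm (G)} and {\rm (S)}, the affine manifold $M=Y\setminus X$ admits a non-flat asymptotically conical Calabi--Yau metric with asymptotic cone $C$. The symplectic homology of $M$ vanishes, and $M$ contains no compact special Lagrangian submanifold and no compact complex subvariety of positive dimension. In case {\rm (S)}, $M$ is isomorphic to $M'\times\C$ for an affine manifold $M'$.
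\end{theorem}

No such examples exist in dimension five.

\begin{theorem}\label{thm:main3}
A compact connected Sasaki--Einstein $5$-manifold whose contact structure has a subcritical Stein filling is the round sphere.
\end{theorem}

We expect the nine-dimensional example to have the smallest possible dimension.

\begin{conjecture}
Theorem \ref{thm:main3} also holds in dimension seven.
\end{conjecture}

Section \ref{sec:lin} describes the varieties $X$ and their coordinate rings. In Section \ref{sec:K} we construct the Ricci-flat cone metrics. Section \ref{sec:fill} treats the fillings and contains the proofs of the three theorems.

\section{Linear Sections}\label{sec:lin}

In each case a group $G=K\times T$ acts on $X$, where $K$ is semisimple and $T=\C^*$. Let $R=\bigoplus_m R_m$ be the coordinate ring of $C$. A smooth linear section of dimension at least two of a homogeneous variety is projectively normal, so $R_m=H^0(X,\mathcal{O}_X(m))$. We write $R_m=\bigoplus_j R_{m,j}$ for the decomposition into $T$-weight spaces.

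\medskip

In case (G), write $\C^{2k+1}=V\oplus\C$, so that $\wedge^2\C^{2k+1}=\wedge^2V\oplus V$. Let $f$ be a symplectic form on $V$, and put $K=\Sp(V)$.

In case (S), let $\mathbf{O}$ be the algebra of complex octonions. The affine cone over $Y$ is
$$
\{(x,y)\in\mathbf{O}\oplus\mathbf{O}\mid x\bar x=y\bar y=xy=0\}.
$$
Let $f=x+\bar x$, and let $K=\Spin(7)$ be the stabilizer of $f$ in $\Spin(8)$.

In both cases $T$ acts so that the coordinates on the two summands have weights $0$ and $1$. The manifold $X$ is one of the smooth horospherical varieties of Pasquier \cite{Pas}: it is the orbit closure of the sum of the highest weight vectors of two irreducible $K$-modules. Let $s_j$ be a highest weight vector of $R_{1,j}$. By \cite{VP},
\begin{equation}\label{eq:horo}
R_{m,j}\text{ is the irreducible $K$-module generated by }s_0^{m-j}s_1^j .
\end{equation}

\medskip

In case (Q), put $K=\SL(2,\C)$ and $W_d=\Sym^d\C^2$. Writing $\C^5=W_1\oplus W_2$, we have
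$$
\wedge^2\C^5=\wedge^2W_1\oplus(W_1\otimes W_2)\oplus\wedge^2W_2=W_0\oplus(W_3\oplus W_1)\oplus W_2 .
$$
Let $T$ scale the subspace $W_2\subseteq\C^5$, so that the coordinates on the three summands have weights $0,1,2$. The coordinates $f',f$ on the summand $W_1$ span a pencil of skew forms on $\C^5$, all of rank four. The dual of $\Gr(2,5)$ consists of the forms of rank two. Hence
$$
Y=\Gr(2,5)\cap\{f'=0\}\quad\text{and}\quad X=Y\cap\{f=0\}
$$
are smooth.

The big cell of $X$ is the space $W_3$ of binary cubics, embedded by $\phi\mapsto[1,\phi,\operatorname{Hess}\phi]$. Let $x_0,\dots,x_3$ be the usual coordinates on $W_3$, and put
$$
Q_0=x_0x_2-x_1^2,\qquad Q_1=x_0x_3-x_1x_2,\qquad Q_2=x_1x_3-x_2^2 .
$$
These quadrics define the cone $\Gamma$ over the twisted cubic. We have
$$
R=\C[z,\ zx_0,\dots,zx_3,\ zQ_0,zQ_1,zQ_2]\subseteq\C[z,x_0,\dots,x_3],
$$
where $m$ is the degree in $z$ and $j$ is the degree in the $x_i$. Besides $z$, consider the highest weight vectors
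$$
c=zx_0,\qquad h=zQ_0,\qquad q=z^2(x_0Q_1-2x_1Q_0),\qquad d=z^2(Q_1^2-4Q_0Q_2).
$$
They satisfy
\begin{equation}\label{eq:syzygy}
q^2+4zh^3=c^2d .
\end{equation}
Let $P$ be the two-dimensional space spanned by the three terms of \eqref{eq:syzygy}.

\begin{proposition}\label{prop:hw}
In case {\rm (Q)}, the space $R_{m,j,e}$ of highest weight vectors of weight $e$ in $R_{m,j}$ has a basis consisting of the monomials $z^ac^ih^ld^bq^{\varepsilon}$ with $a,i,l,b\geq0$, $\varepsilon\in\{0,1\}$ and
$$
m=a+i+l+2b+2\varepsilon,\qquad j=i+2l+4b+3\varepsilon,\qquad e=3i+2l+3\varepsilon .
$$
If it is nonzero, then $R_{m,j,e}=\mu\cdot\Sym^uP$ for a monomial $\mu$ and an integer $u\geq0$.
\end{proposition}

\begin{proof}
Set $z=1$. Then $c,h,q,d$ become the classical generators of the covariants of a binary cubic, and the monomials $c^ih^ld^bq^\varepsilon$ form a basis of the highest weight vectors in $\C[x_0,\dots,x_3]$. Since $3j-e=4l+12b+6\varepsilon$, the pair $(j,e)$ determines $\varepsilon$ and $l+3b$. Thus two monomials with the same $(j,e)$ differ by a power of $c^2d/h^3$.

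Where $x_0\neq0$, the functions $x_0,x_1,h,q$ are coordinates on $W_3$ and $\Gamma=\{h=q=0\}$. So $c,h,q,d$ vanish along $\Gamma$ to order $0,1,1,2$. In particular, the monomials with given $(j,e)$ have distinct orders along $\Gamma$. An element of $R_{m,j}$ has order at least $j-m$. Therefore each monomial occurring in an element of $R_{m,j,e}$ satisfies $l+\varepsilon+2b\geq j-m$, which says exactly that $a\geq0$. This proves the first assertion. Consecutive monomials of the basis differ by the factor $c^2d/zh^3$, which gives the second.
\end{proof}

\begin{proposition}\label{prop:chart}
In case {\rm (Q)}, the open subset $\{c\neq0\}$ of $X$ is an affine space with coordinates $zx_1/c$, $h/c$, $z/c$ and $q/c^2$.
\end{proposition}

\begin{proof}
The definitions of $q$, $Q_0$ and $Q_1$, and the identity $x_0Q_2-x_1Q_1+x_2Q_0=0$, successively express $zQ_1/c$, $zx_2/c$, $zx_3/c$ and $zQ_2/c$ as polynomials in these four functions. So they generate the coordinate ring of this four-dimensional affine variety.
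\end{proof}

In all three cases the image of $G$ contains a maximal torus of $\Aut(X)$; see \cite{Pas} and \cite{PV}. The torus $T$ also acts on $Y$, and $f$ is an eigenvector whose weight occurs in $R_1$.

\section{K-polystability}\label{sec:K}

In this section we show that $C$ admits a Ricci-flat K\"ahler cone metric. We first recall the weighted valuative criterion.

Write $-K_X=\mathcal{O}_X(r)$. Let $\nu$ be the Duistermaat--Heckman measure, the limit of $m^{1-n}\sum_j\dim R_{m,j}\,\delta_{j/m}$. Its support is an interval $[0,J]$. There is a number $j_0$ such that the canonical lift of $T$ to $-K_X$ has weight $j-mj_0$ on $R_{m,j}$ whenever $r$ divides $m$. Since $X$ is Fano, $0<j_0<J$.

A \emph{weight} is a positive smooth function $g$ on $[0,J]$. We call it \emph{balanced} if its Futaki invariant vanishes, that is,
$$
\int (j-j_0)\,g(j)\,d\nu(j)=0 .
$$
A \emph{$g$-soliton} is an invariant K\"ahler metric in $c_1(X)$ whose Ricci potential is $\log g$ composed with the moment map, the latter normalized to have image $[0,J]$.

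Let $v$ be a $T$-invariant valuation on $X$, with log discrepancy $A(v)$. For a space of sections $V$, let $w(V)$ be the maximum of $\sum v(s_i)$ over all bases $\{s_i\}$ of $V$. Put
$$
S_g(v):=r\lim_{m\to\infty}\frac{\sum_jg(j/m)\,w(R_{m,j})}{m\sum_jg(j/m)\dim R_{m,j}} .
$$
For $\theta\in\R$, the \emph{twist} $v_\theta$ is the $T$-invariant valuation with $v_\theta(\varphi)=v(\varphi)+\theta j$ for every rational function $\varphi$ of weight $j$. We state the next two results for our $X$ and $G$.

\begin{theorem}[Han--Li \cite{HL}; see also \cite{Li}]\label{thm:HL}
Let $g$ be a balanced weight. Suppose that there is $\gamma<1$ such that every $G$-invariant divisorial valuation on $X$ has a twist $v$ with $S_g(v)\leq\gamma A(v)$. Then $X$ admits a $g$-soliton.
\end{theorem}

\begin{theorem}[{\cite{AJL}, \cite{Li}}]\label{thm:AJL}
Let $\ell$ be a positive affine function on $[0,J]$. If $X$ admits an $\ell^{-(\dim X+2)}$-soliton, then a circle bundle in $K_X$ admits a Sasaki--Einstein structure. Its contact structure is given by the complex tangencies, and its Reeb field lies in the Lie algebra of the torus generated by $T$ and the scaling of the fibres.
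\end{theorem}

The first lemma is the usual volume minimization argument of \cite{MSY}. Recall that $\dim X+2=n+1$.

\begin{lemma}\label{lem:reeb}
There is a positive affine function $\ell$ on $[0,J]$ such that $\ell^{-n-1}$ is balanced.
\end{lemma}

\begin{proof}
Put $\ell_\lambda(j)=1+\lambda(j-j_0)$ for $-1/(J-j_0)<\lambda<1/j_0$, and $\Phi(\lambda)=\int\ell_\lambda^{-n}\,d\nu$. By the Brunn--Minkowski inequality, the $(n-2)$-th root of the density of $\nu$ is concave. So the density is at least a constant times the $(n-2)$-th power of the distance to $\{0,J\}$. Hence $\Phi$ tends to infinity at both ends of its domain, and it has a critical point. At that point $\int(j-j_0)\ell_\lambda^{-n-1}d\nu=0$.
\end{proof}

We now turn to case (Q). Here $r=3$ and $J=2$. The section $z^3$ of $-K_X$ is the polyvector $\partial_{x_0}\wedge\dots\wedge\partial_{x_3}$, which has weight $-4$. Thus $j_0=4/3$. Consider the simplex
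$$
\Delta=\{(a,i,l,b)\in\R_{\geq0}^4\mid a+i+l+2b=1\}
$$
and the function $j=i+2l+4b$ on it. Given a weight $g$, let $\E$ denote the mean with respect to the probability measure on $\Delta$ whose density is proportional to $(3i+2l)\,g(j)$. A highest weight vector of weight $e$ generates a module of dimension $e+1$. So, by Proposition \ref{prop:hw}, $g$ is balanced if and only if $\E(j)=4/3$.

\begin{lemma}\label{lem:ab}
If $g$ is balanced, then $\alpha:=3\,\E(a)<1$ and $\beta:=3\,\E(b)<1/2$.
\end{lemma}

\begin{proof}
Note that $\E(i)>0$. On $\Delta$ we have $2a+i=2-j$. Hence $2\,\E(a)<2/3$, which is the first inequality.

The involution of $\Delta$ exchanging $l$ and $2b$ preserves $i$, $j$ and the Lebesgue measure. Of two points exchanged by it, the one with larger $l$ has larger density. Thus $\E(2b)\leq\E(l)$, and
$$
8\,\E(b)\leq\E(2l+4b)=\frac43-\E(i)<\frac43 .
$$
This is the second inequality.
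\end{proof}

\begin{proposition}\label{prop:key}
In each of the three cases, $X$ admits a $g$-soliton for every balanced weight $g$.
\end{proposition}

\begin{proof}
We check the hypothesis of Theorem \ref{thm:HL}. Let $v$ be a $G$-invariant divisorial valuation. The subspaces $\{v\geq t\}$ of $R_m$ are $G$-submodules. In particular, $v$ is constant on the nonzero elements of an irreducible submodule.

In cases (G) and (S), twist $v$ so that $v(s_0)=v(s_1)$. Both numbers are then zero, because $R_1$ has no base points. By \eqref{eq:horo}, the twisted valuation is trivial, and the required inequality holds.

Consider case (Q). Twist $v$ so that $v(c)=v(h)$. Since $zh\in R_{1,1}\cdot R_{1,1}$, we have $v(z)+v(h)\geq2v(c)$, so $v(z)\geq v(c)$. As $R_1$ has no base points, we obtain
$$
v(c)=v(h)=0 .
$$
Thus the center of $v$ meets $\{ch\neq0\}$.

Let $t$ and $t+s$ be the smallest and the largest value of $v$ on $P\setminus\{0\}$, and choose $p\in P$ with $v(p)=t+s$. If $s=0$, we take $p=zh^3$. Every element of $P$ that is not a multiple of $p$ has value $t$. We claim that
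\begin{equation}\label{eq:claim}
\begin{array}{lll}
A(v)\geq\frac32t+s, & S_g(v)\leq(\alpha+\beta)t+\alpha s & \text{if }p\in\C\, zh^3,\\[6pt]
A(v)\geq\frac32t+\frac12s, & S_g(v)\leq(\alpha+\beta)t+\beta s & \text{otherwise.}
\end{array}
\end{equation}

First we bound $A(v)$. By Proposition \ref{prop:chart}, the divisors of $z$ and $q$ have simple normal crossings on $\{c\neq0\}$. Hence
$$
A(v)\geq v(z)+v(q)=v(zh^3)+\tfrac12v(q^2).
$$
This gives the bound when $p$ is a multiple of $zh^3$ or of $q^2$. Otherwise we may write $p=q^2+\lambda zh^3$ with $\lambda\neq0$. The divisors of $p$ and $q$ then have simple normal crossings on $\{ch\neq0\}$, and $A(v)\geq v(p)+v(q)=\frac32t+s$.

Next we bound $S_g(v)$. By invariance,
$$
w(R_{m,j})=\sum_e(e+1)\,w(R_{m,j,e}).
$$
Write $R_{m,j,e}=\mu\cdot\Sym^uP$ as in Proposition \ref{prop:hw}, and let $a_0,b_0,\varepsilon$ be the exponents of $z,d,q$ in $\mu$. In the monomial basis of $R_{m,j,e}$, the exponents of $z$ and $d$ have averages
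$$
\bar a=a_0+\frac u2\quad\text{and}\quad\bar b=b_0+\frac u2 .
$$
Every element of $\Sym^uP$ is a product of elements of $P$. Its value is therefore $ut$ plus $s$ times the number of its factors proportional to $p$. It follows that
$$
\frac{w(R_{m,j,e})}{\dim R_{m,j,e}}=a_0\,v(zh^3)+b_0\,v(c^2d)+\varepsilon v(q)+ut+\frac{us}2 .
$$
If $p\in\C\,zh^3$, this equals $(\bar a+\bar b)t+\bar as+\varepsilon v(q)$. Otherwise $v(zh^3)=t$, and it is at most $(\bar a+\bar b)t+\bar bs+\varepsilon v(q)$. Sum over $j$ and $e$, and let $m\to\infty$. The bounded term $\varepsilon v(q)$ disappears, and the weighted averages of $\bar a/m$ and $\bar b/m$ converge to $\E(a)$ and $\E(b)$. Since $r=3$, this proves \eqref{eq:claim}.

Put $\gamma=\max\{\alpha,2\beta\}$. It does not depend on $v$, and $\gamma<1$ by Lemma \ref{lem:ab}. In both lines of \eqref{eq:claim} we have $S_g(v)\leq\gamma A(v)$.
\end{proof}

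\section{Subcritical Fillings}\label{sec:fill}

Let $\widehat Y\subseteq\C^{N+1}$ be the affine cone over $Y$. Then $C=\widehat Y\cap\{f=0\}$, and we identify $M=Y\setminus X$ with $\widehat Y\cap\{f=1\}$. The following result is known, and we include the short argument.

\begin{proposition}[{cf.\ \cite{BC}, \cite{BJ}}]\label{prop:sub}
The intersection $W$ of $M$ with a large ball with general center is a subcritical Stein domain. It is a deformation retract of $M$, and its boundary is contactomorphic to $L$.
\end{proposition}

\begin{proof}
The dual variety $Y^\vee$ has codimension at least two. Indeed, in case (G) it consists of the skew forms of corank at least three, and has codimension three. In case (S) it is again a spinor tenfold in $\nP^{15}$. In case (Q) it lies in a linear projection of the six-dimensional variety $\Gr(2,5)^\vee$ to $\nP^8$.

Consider the projection from the conormal variety of $Y$, of dimension $N-1$, to $Y^\vee$. The kernel of its differential at a conormal direction $\eta$ is the kernel of the second fundamental form $\mathrm{II}_\eta$. Thus every $\mathrm{II}_\eta$ has rank at most $n-1$.

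For a general $y_0$, the function $|y-y_0|^2$ on $M$ is a strictly plurisubharmonic Morse exhaustion with finitely many critical points. At each of them, its Hessian is a positive definite form plus the real part of some $\mathrm{II}_\eta$. The index is at most the rank of $\mathrm{II}_\eta$, hence less than $n$.

Finally, rescale a large level set to have radius one. As the level tends to infinity, it converges smoothly to the intersection of $C$ with the unit sphere, because $X$ is a transversal section of $Y$. Gray's stability theorem identifies the contact structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Lemma \ref{lem:reeb}, Proposition \ref{prop:key} and Theorem \ref{thm:AJL}, a circle bundle in $K_X=\mathcal{O}_X(-r)$ is Sasaki--Einstein. We pull this structure back to its $r$-fold cover $L$ in $\mathcal{O}_X(-1)$. The contact structure does not depend on the choice of a negatively curved Hermitian metric on $\mathcal{O}_X(-1)$, again by Gray's theorem. So Proposition \ref{prop:sub} gives a subcritical filling $W$.

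The pair $(\chi(Y),\chi(X))$ equals $(8,6)$, $(k(2k+1),2k^2)$ and $(16,14)$ in the cases (Q), (G) and (S). Hence $\chi(W)=\chi(Y)-\chi(X)\geq2$, and $H_i(W,\Q)\neq0$ for some $0<i<n$. The domain $W$ is obtained from its boundary by attaching handles of index greater than $n$. Therefore $H_i(L,\Q)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\xi$ be the Reeb field of the cone metric on $C$ constructed above. It lies in the Lie algebra of the torus generated by $T$ and the scalar multiplications. The flat family $f\colon\widehat Y\to\C$ is equivariant for this torus. The weight of $f$ occurs in $R_1$, so it is positive on $\xi$. Thus $M$ is a smooth deformation of $C$ of negative $\xi$-weight in the sense of \cite{CH}. The existence theorem of \cite{CH} states that such a manifold admits an asymptotically conical Calabi--Yau metric with asymptotic cone $C$. This metric is not flat, because the link of a flat cone is a rational homology sphere.

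Since $W$ is subcritical, the symplectic homology of $M$ vanishes \cite{Cie}, and $H_n(M,\Z)=0$. A compact special Lagrangian submanifold is calibrated, so it would have a nonzero class in $H_n(M,\Z)$. Compact complex subvarieties are finite sets because $M$ is affine.

In case (S), a point $(x,y)\in M$ satisfies $x+\bar x=1$ and $x\bar x=0$. The equation $y\bar y=0$ follows from $xy=0$, since $x\neq0$. Hence $\C$ acts on $M$ by $(x,y)\mapsto(x,y+s\bar x)$, and this action adds $s$ to $y+\bar y$. So $M\cong M'\times\C$ with $M'=M\cap\{y+\bar y=0\}$.
\end{proof}

For Theorem \ref{thm:main3} we use three known results. Let $W$ be a Stein domain of complex dimension $n\geq3$ with $c_1(W)=0$.
\begin{enumerate}
\item If $\partial W$ is the contact link of an isolated Fano cone singularity with minimal discrepancy $\md$, then
$$
2\md=\min\{i\mid SH_i^{+,S^1}(W,\Q)\neq0\}+n-3
$$
(Li--Zhou \cite{LZ}).
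\item If $W$ is subcritical, then $SH_i^{+,S^1}(W,\Q)\cong\bigoplus_{l\geq0}H^{n+1-i+2l}(W,\Q)$ (Bourgeois--Oancea \cite{BO}).
\item If $W$ is subcritical, then every Stein filling of $\partial W$ has the same homology as $W$ (Barth--Geiges--Zehmisch \cite{BGZ}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $W$ be the given filling. It is obtained from $\partial W$ by attaching handles of index at least four. So $\pi_1(W)=\pi_1(\partial W)$, and this group is finite by Myers' theorem. The universal cover $\widetilde W$ is a subcritical filling of the simply connected Sasaki--Einstein manifold $\partial\widetilde W$. The cone $Z$ over $\partial\widetilde W$ is a Fano cone with a parallel holomorphic volume form, and so its vertex is Gorenstein and canonical. Since $H^2(\widetilde W,\Z)$ injects into $H^2(\partial\widetilde W,\Z)$, we have $c_1(\widetilde W)=0$.

The cohomology of $\widetilde W$ vanishes in degrees greater than two. By (1) and (2), we get $\md\geq1$, so the vertex is terminal. A Gorenstein terminal threefold point is an isolated hypersurface singularity \cite{Reid}. Its Milnor fibre is a Stein filling of $\partial\widetilde W$, and by (3) its third Betti number is zero. The Milnor number therefore vanishes, and the vertex is smooth.

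Thus $Z\cong\C^3$, and the Reeb field acts linearly with weights $a_1,a_2,a_3>0$. The holomorphic volume form has weight $a_1+a_2+a_3=3$. By the Lichnerowicz--Obata theorem, each $a_i$ is at least one, and equality forces the link to be the round sphere \cite{GMSY}. So $\partial\widetilde W$ is the round sphere. Finally, $\chi(\widetilde W)=1$ by (3), so the covering $\widetilde W\to W$ is trivial.
\end{proof}

\end{document}
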